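# Optimal Geodesic Spanners in Polygonal Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** The complexity of a geodesic spanner is the total number of segments in its links. For every non-integer $t>1$, we determine the worst-case complexity of a $t$-spanner on $n$ sites in a polygonal domain with $m$ vertices. It is
$$\Theta\big(n+m\min\{m,n\}^{2/\lfloor t\rfloor}\big).$$
The upper bound allows any number of holes, uses shortest paths as links, and has $O(n)$ links when $t>2$. We also show that any $n$ points in a planar metric have a spanner of stretch exactly 2 with at most $6n\ln n$ links, matching the known lower bound.

## 1. Introduction

Let $P$ be a closed connected region bounded by disjoint simple polygons with $m$ vertices in total. Let $d$ be the geodesic distance in $P$, and let $S\subset P$ be a set of $n\ge2$ *sites*. A *geodesic $t$-spanner* is a graph $H$ on $S$ whose edges, called *links*, are shortest paths, and which satisfies $d_H(p,q)\le t\,d(p,q)$ for all sites $p,q$. In a *relaxed* spanner, a link may be any polygonal path in $P$, weighted by its length. The *complexity* of $H$ is the sum of the numbers of segments of its links.

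### Previous results

De Berg, van Kreveld and Staals [1] introduced this measure. For each integer $k\ge1$ they obtained complexity $O(mn^{1/k}+n\log^2n)$ with $O(n\log^2n)$ links and the following stretch.

| Domain | Links | Stretch in [1] | Stretch here |
|---|---|---|---|
| simple polygon | relaxed | $2k+\varepsilon$ | $2k+\varepsilon$ |
| simple polygon | shortest paths | $2\sqrt2\,k$ | $2k+\varepsilon$ |
| with holes | relaxed | $6k$ | $2k+\varepsilon$ |
| with holes | shortest paths | no result for $k\ge2$ | $2k+\varepsilon$ |

For $m=\Omega(n)$ they proved the lower bounds $\Omega(mn^{1/\lfloor t\rfloor})$ in general and $\Omega(mn)$ for $t<3$. They asked to close the gap, and in particular to obtain stretch $2k+\varepsilon$ with holes. The follow-up [2] studies Steiner points and does not improve these bounds without them.

For the number of links, stretch below 2 can require $\Omega(n^2)$ [3]. For stretch $2+\varepsilon$, Abam, de Berg and Rezaei Seraji [4] obtained $O(n\log n)$ links, and Bhore et al. [5] obtained $O(n)$ links in all planar metrics. The resulting complexity $O(mn)$ was, to my knowledge, the best known for any constant stretch with holes and shortest-path links. For stretch exactly 2, [5] proves that $\Omega(n\log n)$ links can be necessary. I know of no earlier near-linear upper bound for planar metrics.

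### New results

**Theorem 1.** Fix a non-integer $t>1$ and let $h=\lfloor t\rfloor$. Every instance has a geodesic $t$-spanner of complexity
$$O\big(n+m\min\{m,n\}^{2/h}\big),$$
with $O(n)$ links if $t>2$. The complexity bound is optimal for all $m$ and $n$, even for relaxed spanners in simple polygons.

Thus neither holes nor the requirement that links be shortest paths affects the answer. For example, at stretch $6+\varepsilon$ with holes and $m\ge n$, the bound drops from $O(mn)$ to $\Theta(mn^{1/3})$. The main contribution is the upper bound. The lower bound combines a polygon from [1] with a theorem of Bhore and Milenković [6].

**Theorem 2.** Any $n$ sites in an edge-weighted planar graph, a polygonal domain or a polyhedral terrain have a 2-spanner with at most $6n\ln n$ links. Every pair attains stretch at most 2 by a path of at most two links.

**Theorem 3.** For every fixed integer $h\ge1$, every instance has a relaxed spanner of stretch at most $h$ and complexity $O((n+mn^{2/h})\log^{10}n)$. For $m\ge n$ this is optimal up to the logarithmic factor.

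These are existence results, and I do not claim the near-linear running times of [1]. For integer $t\ge3$ with shortest-path links, the optimal exponent remains open, between $2/t$ and $2/(t-1)$.

The core of the paper is Proposition 8. At the price of $2+\varepsilon$ in stretch, it replaces the sites by only $O(m/\tau)$ of them, using $O(n)$ links of complexity $O(\tau)$.

## 2. Tools

### The graph model

Let $G$ be a connected planar graph with positive edge lengths and distance $d$. It has a set $S$ of $n$ sites and a set $M$ of $m\ge1$ *marks*, both consisting of vertices. Fix a shortest path $\pi(a,b)$ for each pair of sites. The *cost* of the link $ab$ is the number of marks on $\pi(a,b)$.

For a polygonal domain, let $M$ be its vertex set. Let $G$ be the arrangement of all segments in $P$ between points of $S\cup M$. Distances between sites are preserved, and a link of cost $c$ has at most $c+1$ segments.

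Balls are closed and centered at vertices. We write $N_r(A)=\{u:d(u,A)\le r\}$.

### Voronoi partitions

Let $Y$ be a set of vertices with weights $r_y$, which are zero unless specified. Put $f_y(u)=d(u,y)-r_y$. The *owner* of $u$ is the $y\in Y$ minimizing $f_y(u)$, with ties broken by a fixed order on the vertices. Assume that every $y$ owns itself, which is automatic for zero weights.

If $u'$ lies on a shortest path from $u$ to $y\in Y$ and is owned by $y'$, then
$$f_{y'}(u)\le d(u,u')+f_{y'}(u')\le d(u,u')+f_y(u')=f_y(u). \tag{1}$$
In particular, if $y$ owns $u$, then $y'=y$ by the tie-breaking rule. So each cell is spanned by a shortest-path tree rooted at its owner. These trees form the *Voronoi forest* of $Y$.

**Lemma 4.** The adjacency graph of the cells is planar. For every vertex $u$ and real $x$, the set $\{y:f_y(u)\le x\}$, if nonempty, induces a connected subgraph of it.

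*Proof.* The adjacency graph is a minor of $G$. Walk along a shortest path from any $y$ in the set to $u$. By (1), all owners encountered belong to the set. The first is $y$ and the last is the owner of $u$. ∎

### Anchors

The next proof is the method of Pyrga and Ray [7]. Voronoi supports for balls also appear in [8], and the VC-dimension argument follows [9].

**Lemma 5.** For $1\le\tau\le m$, some set $R$ of $O(m/\tau)$ marks meets every ball containing at least $\tau$ marks.

*Proof.* Balls have VC-dimension at most 4, since by Lemma 4 a shattered set of five vertices would have adjacency graph $K_5$. By the $\varepsilon$-net theorem [10], every vertex set $A$ therefore has a subset of size $O(1)$ that meets each ball containing more than $|A|/12$ points of $A$.

Consider the balls containing between $k$ and $2k$ marks. Choose a maximal subfamily $\mathcal F$ in which any two share at most $k/6$ marks. Form the Voronoi partition of their centers, with the radii as weights. Each center owns itself, because otherwise its ball would be contained in another member of $\mathcal F$.

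By Lemma 4, if a mark lies in $j$ members of $\mathcal F$, then at least $j-1$ edges of the adjacency graph join two members containing it. Summing over the marks gives
$$k|\mathcal F|-m\le3|\mathcal F|\cdot k/6,$$
so $|\mathcal F|\le2m/k$. For each $B\in\mathcal F$, take the constant-size subset above for $A=B\cap M$. By maximality, these subsets meet every ball with between $k$ and $2k$ marks. Take the union over $k=\tau,2\tau,4\tau,\dots$ ∎

### Nets

Fix $0<\delta<1$ and a vertex set $Y$. Put $Y_i=Y$ for all sufficiently negative integers $i$. Let $Y_i$ be a maximal subset of $Y_{i-1}$ with pairwise distances greater than $\delta2^{i-1}$. Every point of $Y$ is then within $\delta2^i$ of $Y_i$.

A point of $Y_i$ is *active at scale $i$* if another point of $Y_i$ lies within $20\cdot2^i$ of it. We will use the following criterion.

**(A)** A point $y\in Y_i$ is active if two points of $Y$ within $19\cdot2^i$ of $y$ are more than $2\delta2^i$ apart.

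Indeed, those two points have distinct nearest points in $Y_i$, and one of these differs from $y$.

**Lemma 6.** The number of active points, summed over all scales, is $O_\delta(|Y|)$.

*Proof.* Join active points at distance at most $20\cdot2^i$. This graph has no isolated vertex, so it has a spanning forest of stars with at least two vertices each. If $\delta2^{c-1}\ge40$, then $Y_{i+c}$ contains at most one vertex of each star. Hence at most $2(|Y_i|-|Y_{i+c}|)$ points are active at scale $i$. The sum telescopes to at most $2c|Y|$. ∎

### Ordered partitions

We use the metric weak colouring theorem of Bourneuf and Pilipczuk [11] in the following form.

**Theorem 7 ([11]).** For each $\delta\in(0,1)$ there is an integer $W$ with this property. For every edge-weighted planar graph and every $\Delta>0$, the vertices have a linearly ordered partition such that:

- every part induces a subgraph of diameter at most $\delta\Delta$;
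- at most $W$ parts are *reachable* from any vertex $u$.

Here a part $X$ is reachable from $u$ if some walk of length at most $4\Delta$ from $u$ to $X$ meets no part earlier than $X$.

## 3. Stretch exactly two

*Proof of Theorem 2.* Finite subsets of polygonal domains and terrains embed isometrically in planar graphs [5], so we work in $G$. Subdivide edges so that the midpoint of each $\pi(p,q)$ is a vertex.

We use random sampling in the style of Clarkson and Shor [12]. Order the sites uniformly at random as $s_1,\dots,s_n$. For $i<j$, add the link $s_is_j$ if their cells are adjacent in the Voronoi partition of
$$Y_{ij}=\{s_1,\dots,s_i,s_j\}.$$

Given the set $Y_{ij}$, the pair $\{s_i,s_j\}$ is uniform among its pairs. At most $3(i+1)$ pairs are adjacent, so the link is added with probability at most $6/i$. The expected number of links is at most
$$\sum_{i<n}\frac{6(n-i)}{i}=6n\sum_{i=2}^n\frac1i\le6n\ln n.$$

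Now take sites $p,q$. Let $B$ be the ball of radius $d(p,q)/2$ about the midpoint of $\pi(p,q)$, and let $s_i$ be the first site in $B$. For any other site $s_j\in B$ we have $B\cap Y_{ij}=\{s_i,s_j\}$, so $s_is_j$ is a link by Lemma 4. Thus each of $p,q$ equals $s_i$ or is linked to it. Each of these links has length at most $d(p,q)$. ∎

## 4. The reduction

Fix an integer $1\le\tau\le m$. Call a link *cheap* if its cost is less than $2\tau$.

**Proposition 8.** Fix $s\ge1$ and $t>s+2$. There are a set $H_0$ of $O(n)$ cheap links and a set $S'\subseteq S$ of size $O(m/\tau)$ such that, for every $s$-spanner $H'$ of $S'$, the graph $H=H_0\cup H'$ is a $t$-spanner of $S$.

We assign pairs of sites to hubs lying almost on their shortest paths. The sites of a hub fall into classes that are cheap to connect internally. A hub is either handled by cheap links alone, or sends one site per class to $S'$. Planarity will bound the number of sites sent.

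Let $\delta\le10^{-3}$ be a constant, chosen in §4.4 in terms of $s$ and $t$. Let $W$ be given by Theorem 7. At scale $i\in\mathbb Z$ write
$$\Delta=2^i,\qquad \gamma=\delta\Delta,\qquad \beta=\gamma/(2W).$$
Constants in $O(\cdot)$ may depend on $\delta$.

### 4.1 Anchors and demands

Take $R$ from Lemma 5 and call its points *anchors*. For a site $a$, let $v(a)$ be its owner in the Voronoi partition of $R$, and put $\rho(a)=d(a,R)$. Fewer than $\tau$ marks are at distance less than $\rho(a)$ from $a$. Hence
$$d(a,b)\le\rho(a)+\rho(b)\quad\Longrightarrow\quad ab\text{ is cheap}. \tag{2}$$
Indeed, with at most one exception, every vertex of $\pi(a,b)$ is closer than $\rho(a)$ to $a$ or closer than $\rho(b)$ to $b$.

In each cell that contains a site, choose a site nearest to the anchor and put it in $S'$. Write $a^*$ for the site chosen in the cell of $a$, so $\rho(a^*)\le\rho(a)$. Add all links $aa^*$ to $H_0$. They are cheap by (2).

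Let $S_i$ and $R_i$ be the nets of $S$ and $R$. Consider distinct $p,q\in S_i$ with $d(p,q)\le\Delta$. Both are active. Call the pair *easy* if
$$\rho(p)+\rho(q)\le d(p,q)\quad\text{and}\quad d(v(p),v(q))\le2\gamma,$$
and call it a *demand* otherwise. We perform §4.2 and §4.3 at every scale.

### 4.2 Hubs

Take the partition of Theorem 7. Let $\operatorname{first}(A)$ be the earliest part meeting a vertex set $A$. The definition of reachability gives:

**(R)** If any two vertices of $A$ are joined inside $A$ by a walk of length at most $4\Delta$, then $\operatorname{first}(A)$ is reachable from every vertex of $A$.

For a demand $pq$ and $0\le j\le W$, define
$$E_j=\{u:d(p,u)+d(u,q)\le d(p,q)+2j\beta\}.$$
This set contains all shortest paths from its vertices to $p$ and to $q$. These have length at most $\Delta+\gamma$, so (R) applies. The monotone sequence $\operatorname{first}(E_0),\dots,\operatorname{first}(E_W)$ thus takes at most $W$ values. Choose $j$ with $\operatorname{first}(E_j)=\operatorname{first}(E_{j+1})$. Call this part $X(p,q)$, and put $E(p,q)=E_j$. Since $N_\beta(E_j)\subseteq E_{j+1}$,
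$$X(p,q)\text{ is reachable from every vertex of }N_\beta(E(p,q)). \tag{3}$$

We associate a *hub* with every part $X$. A hub is a vertex set $K$ with a center $o_K$ and a radius $r_K$, such that every vertex of $K$ is joined to $o_K$ inside $K$ by a path of length at most $r_K$.

- **Type I.** If $d(X,R)>20\gamma$, its hub is $X$ itself, with any center and radius $\gamma$.
- **Type II.** Group the remaining parts $X$ by the value $Z=\operatorname{first}(N_{21\gamma}(X))$. The hub of a group is the union of $Z$ and the sets $N_{21\gamma}(X)$ for $X$ in the group. Its center is any vertex of $Z$, and its radius is $44\gamma$.

A type II hub $K$ contains a point of $R_i$ and has $\operatorname{first}(K)=Z$. By (R), every vertex lies in at most $W$ type II hubs. If two type II hubs intersect, then (R), applied to their union, shows that the earlier of their first parts is reachable from both centers. Greedy colouring in the order of first parts therefore needs at most $W$ colours. So the hubs split into $W+1$ *families*, each consisting of disjoint hubs of equal radius.

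Assign each demand $pq$ to the hub of $X(p,q)$. For a hub $K$, let $A_K$ be the set of endpoints of its demands, and let $T_K$ be the union of their sets $E(p,q)$. When $K$ is understood, write $w(a)=d(a,o_K)$. Since $E(p,q)$ meets $K$, and by (3), the following hold.

- **(H1)** Each demand $pq$ of $K$ satisfies $w(p)+w(q)\le d(p,q)+89\gamma$ and $\pi(p,q)\subseteq T_K$.
- **(H2)** Each $a\in A_K$ is joined to $o_K$ by a walk of length at most $2\Delta$ in $T_K\cup K$.
- **(H3)** Every vertex is within $\beta$ of at most $W$ of the sets $T_K$.

By (H3) and Lemma 6, the sum of $|A_K|$ over all hubs and scales is $O(n)$.

### 4.3 Classes and links

Fix a hub $K$ of radius $r$. A site $a\in A_K$ is:

- *near* if $d(v(a),o_K)\le20r$;
- *free* if it is not near and $\rho(a)\ge w(a)$;
- *far* otherwise.

Type I hubs have no near sites. Each far site receives a *label*, and a *label path* from the site to that label. There are two kinds.

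1. If $\rho(a^*)>\gamma$, follow the Voronoi forest of $R$ from $a$. The label is $v(a)$.
2. If $\rho(a^*)\le\gamma$, follow that forest only up to the first vertex $u\in N_\gamma(R_i)$. Then follow the Voronoi forest of $R_i$ to its root, which is the label. Since $d(u,v(a))=d(u,R)\le\gamma$, the label is within $2\gamma$ of $v(a)$.

For each kind, the next vertex on a label path depends only on the current vertex. So at a fixed scale, label paths of the same kind with different labels are disjoint. A label path has length at most $\rho(a)+\gamma\le3\Delta$. Moreover,
$$\text{the label path of a far site stays more than }9r\text{ from }o_K. \tag{4}$$
To see this, suppose that a vertex $u$ of the forest path from $a$ to $v(a)$ has $d(u,o_K)\le10r$. Then
$$d(u,v(a))=\rho(a)-d(a,u)<w(a)-d(a,u)\le10r,$$
which makes $a$ near. So that path stays more than $10r$ from $o_K$, and the label path stays within $\gamma\le r$ of it.

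The free sites of $K$, if there are any, form one *class*. The far sites are divided into classes by kind and label. Near sites belong to no class.

To *tie* a class to one of its members $b$, we do the following. If the class is free or of kind 1, add links from $b$ to all other members. These links are cheap by (2). If the class is of kind 2, add nothing.

Call $K$ *small* if it has type I, has at most five classes, and all its demands are cheap. Otherwise call it *large*.

- **Small hubs.** Consider each pair of classes $A,B$, possibly equal, that is joined by a demand of $K$. Choose such a demand $ab$, with $a\in A$ and $b\in B$, minimizing $w(a)+w(b)$. Add the link $ab$, tie $A$ to $a$, and tie $B$ to $b$.
- **Large hubs.** In each class choose a member minimizing $w$. Put it in $S'$ and tie the class to it.

This completes the construction. Each hub adds $O(|A_K|)$ cheap links, so $|H_0|=O(n)$.

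### 4.4 Stretch

We prove $d_H(x,y)\le t\,d(x,y)$ for distinct sites $x,y$ by induction on their distance. Choose the scale with $\Delta/4<d(x,y)\le\Delta/2$, and take $p,q\in S_i$ within $\gamma$ of $x,y$. Then $pq$ is easy or is a demand. The induction hypothesis covers all pairs at distance at most $6\gamma$.

Write $\lesssim$ for an inequality that holds up to an additive error $Ct\gamma$, where $C$ is an absolute constant independent of $\delta$. We claim that
$$d_H(p,q)\lesssim(s+2)\,d(p,q). \tag{5}$$

If $pq$ is easy, the route through $p^*$, $H'$ and $q^*$ has length at most
$$2\rho(p)+s\big(\rho(p)+2\gamma+\rho(q)\big)+2\rho(q),$$
which gives (5).

Otherwise let $K$ be the hub of $pq$. If the class of a site $a$ has been tied to $b$, then
$$d_H(a,b)\lesssim w(a)+w(b). \tag{6}$$
For a free class or a class of kind 1, use the direct link. For kind 2 we have $d(a^*,b^*)\le6\gamma$. By induction, the route through $a^*$ and $b^*$ has length at most $\rho(a)+\rho(b)+2\gamma+6t\gamma$. Far sites satisfy $\rho<w$, so (6) follows.

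If $K$ is small, let $ab$ be the demand chosen for the classes of $p$ and $q$. Then
$$d_H(p,q)\lesssim w(p)+2w(a)+2w(b)+w(q)\le3\big(w(p)+w(q)\big).$$

If $K$ is large, every $a\in A_K$ has some $a'\in S'$ with $w(a')\lesssim w(a)$ and $d_H(a,a')\lesssim2w(a)$. For a site in a class, take the chosen member and use (6). For a near site take $a'=a^*$, using $\rho(a^*)\le\rho(a)\le w(a)+20r_K$. Routing through $p'$, $H'$ and $q'$ gives
$$d_H(p,q)\lesssim(s+2)\big(w(p)+w(q)\big).$$

In both cases (H1) yields (5). Adding the paths from $x$ to $p$ and from $q$ to $y$, we get
$$d_H(x,y)\le(s+2+C't\delta)\,d(x,y)$$
for an absolute constant $C'$. Choose $\delta$ with $C't\delta\le t-s-2$. This closes the induction.

### 4.5 The size of $S'$

**Lemma 9.** Fix a scale, a family of hubs, and a kind of label. Let $k_K$ be the number of classes of that kind in $K$. Let $\mathcal K$ consist of the hubs of the family with $k_K\ge3$, and let $\Lambda$ be the set of labels of that kind that they use. Then $\sum_{K\in\mathcal K}k_K=O(|\Lambda|)$.

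*Proof.* An *incidence* is a pair $(K,\ell)$ where $K\in\mathcal K$ uses the label $\ell$. For each incidence fix a site $a$ in the corresponding class. Let $\omega$ be its walk to $o_K$ from (H2), and let $\lambda$ be its label path.

Form $\lfloor k_K/3\rfloor\ge k_K/5$ disjoint triples from the incidences of each $K$. Discard every triple containing an incidence with $\ell\in T_K$. By (H3), at most $W|\Lambda|$ triples are discarded. We bound the rest by realizing a constant fraction of them in a minor of $G$.

Define the *zone* of $K$ to be the part $\operatorname{first}(N_\beta(K))$. By (R), it is reachable from every vertex within $\beta$ of $K$. The walk $\omega\cup\lambda$ has length at most $5\Delta$, so its vertices are covered by $5\Delta/\beta+1$ balls of radius $\beta$. Put $D=W(5\Delta/\beta+1)=O(1)$. The walk meets at most $D$ of the sets $T_{K'}$, and the hubs it meets have at most $D$ distinct zones.

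Let $r$ be the common radius in the family. A hub $K'\in\mathcal K$ with the same zone as $K$ lies entirely within $3r+2\beta+\gamma\le5r$ of $o_K$. So by (4), every hub of $\mathcal K$ met by $\lambda$ has a zone different from that of $K$. In particular $\ell\notin K$.

Sample every hub of $\mathcal K$ and every zone independently with probability $\xi=1/(12D)$. A hub is *selected* if both it and its zone are sampled. A triple of $K$ *survives* if $K$ is selected and, for each of its three incidences and every other selected hub $K'$,
$$(\omega\cup\lambda)\cap T_{K'}=\emptyset\qquad\text{and}\qquad\lambda\cap K'=\emptyset. \tag{7}$$
For this it suffices that $K$ and its zone are sampled, while at most $3D$ specified other hubs and $3D$ specified other zones are not. So a triple survives with probability at least $\xi^2(1-\xi)^{6D}\ge\xi^2/2$.

Now consider only incidences in surviving triples. Let $B_K$ be the union of the walks $\omega$ of the hub $K$. It is connected and lies in $T_K\cup K$. By (7), a common vertex of $B_K$ and $B_{K'}$ would lie in $K\cap K'$, which is empty. So the sets $B_K$ are disjoint.

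The path $\lambda$ of an incidence $(K,\ell)$ starts in $B_K$ and ends at $\ell\notin B_K$. By (7) it avoids every other $B_{K'}$. Keep its portion strictly after its last vertex in $B_K$, and let $C_\ell$ be the union of the portions ending at $\ell$. The sets $C_\ell$ are connected, pairwise disjoint, and disjoint from all the $B_K$. For each incidence, $B_K$ is adjacent to $C_\ell$.

The surviving incidences therefore form a simple bipartite planar graph. If it has $e$ edges, it has at most $e/3$ hubs, so $e\le2(e/3+|\Lambda|)$ and $e\le6|\Lambda|$. Thus at most $2|\Lambda|$ triples survive. Taking expectations, at most $4|\Lambda|/\xi^2$ triples remained after the discarding step. ∎

The sites $a^*$ contribute at most $|R|$ points to $S'$. It remains to count the classes of large hubs over all scales. Every large hub falls under at least one of the following cases.

**Hubs with at least six classes.** The more frequent kind of label has $k\ge3$ classes, and the hub has at most $2k+1$ classes in total. By Lemma 9, it suffices to bound the sum of $|\Lambda|$ over the scales.

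A label $v(a)$ of kind 1 satisfies $\gamma<\rho(a^*)\le2\Delta$. The number $\rho(a^*)$ depends only on the anchor, so each anchor is such a label at $O(1)$ scales. The labels of kind 2 of a hub are points of $R_i$ within $5\Delta$ of its center. If there are at least three, they are all active. By Lemma 6, the total for both kinds is $O(|R|)$.

**Type II hubs with between one and five classes.** Such a hub $K$ contains a point $y\in R_i$ and has a site $a$ that is not near. Then
$$2\gamma<19r_K<d(v(a),y)\le2d(a,y)\le5\Delta.$$
By (A), $y$ is active. Each active point lies in at most $W$ type II hubs. By Lemma 6 there are $O(|R|)$ such hubs.

**Hubs with at most five classes and a demand $pq$ that is not cheap.** By (2), $\rho(p)+\rho(q)<d(p,q)\le\Delta$. Since $pq$ is not easy, $d(v(p),v(q))>2\gamma$.

For the analysis only, form a set $Y$ by adding each mark to $R$ independently with probability $1/\tau$. Build the nets of $Y$ with parameter $\delta/(2W)$, so that $Y\subseteq N_\beta(Y_i)$. With probability at least $1-e^{-2}$, the path $\pi(p,q)\subseteq T_K$ contains a point of $Y$. In that event some $y\in Y_i$ is within $\beta$ of this path. Both $v(p)$ and $v(q)$ are within $3\Delta$ of $y$, so $y$ is active by (A).

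By (H3), each active point arises in this way from at most $W$ hubs of its scale. By Lemma 6, the number of these hubs is $O(\mathbb E|Y|)=O(m/\tau)$.

Altogether $|S'|=O(m/\tau)$, which proves Proposition 8. ∎

## 5. Proof of Theorem 1

### 5.1 The upper bound for $m\ge n$

We prove the following statement for all $m$ and $n$ in the graph model. The step from $h$ to $h-2$ parallels the recursion for low-hop spanners of trees, as in [6].

**Theorem 10.** For every fixed integer $h\ge2$ and $\varepsilon>0$, the sites have an $(h+\varepsilon)$-spanner with $O(n)$ links and total cost $O(n+mn^{2/h})$.

*Proof.* For $h=2$, use the $(2+\varepsilon)$-spanner with $O(n)$ links from [5]. Every link costs at most $m$.

For $h\ge3$, apply Proposition 8 with
$$s=h-2+\varepsilon/2,\qquad t=h+\varepsilon,\qquad \tau=\lceil mn^{2/h-1}\rceil.$$
The cheap links cost $O(n\tau)=O(n+mn^{2/h})$, and $|S'|=O(n^{(h-2)/h})$. If $h=3$, let $H'$ be the complete graph on $S'$. It has $O(n^{2/3})$ links and cost $O(mn^{2/3})$. If $h\ge4$, induction gives $H'$ with $O(n)$ links and cost $O(n+m|S'|^{2/(h-2)})=O(n+mn^{2/h})$. ∎

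For $h=1$, the complete graph has complexity $O(mn^2)$. This proves the upper bound of Theorem 1 when $m\ge n$.

### 5.2 The upper bound for $m<n$

It suffices to apply §5.1, with a stretch strictly between $h$ and $t$, to the set $S'$ of the next lemma.

**Lemma 11.** Fix $\varepsilon>0$. In a polygonal domain there are $O(n+m)$ straight links and a set $S'\subseteq S$ of size $O(m)$ such that adding any $s$-spanner of $S'$ gives a $(1+\varepsilon)s$-spanner of $S$.

*Proof.* Here "vertex" means a vertex of $P$. Fix a small angle $\theta$. At each $x\in S\cup M$, cover the directions leading into $P$ by $O(1/\theta)$ closed cones of angle at most $\theta$, each contained in $P$ near $x$. The *height* of a point in a cone is its projection on the bisector.

Let $y,b$ lie in one cone, with $y$ no higher than $b$. Let $y'$ be the point of $xb$ at the height of $y$. Then $|xy'|-|yy'|\ge(\cos\frac\theta2-2\sin\frac\theta2)|xy|$, so
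$$|yy'|+|y'b|\le|xb|-(1-2\theta)|xy|. \tag{8}$$
We also use the following fact.

**(T)** Suppose a triangle $xbc$ lies in a cone at $x$, its sides $xb$ and $xc$ lie in $P$, and it contains no vertex outside $\{x\}\cup bc$. Then it lies in $P$.

Indeed, a boundary edge meeting its interior would have to pass through $x$ or cross one of those two sides, and neither is possible.

First build Clarkson's cone graph [13]. In each cone at each $x$, join $x$ to a lowest visible point $c\ne x$ of $S\cup M$. Let $b\in S\cup M$ be visible in the same cone, and let $c'$ be the point of $xb$ at the height of $c$. The triangle $xcc'$ contains no vertex other than $x$ that is lower than $c$, since the lowest one would be visible by (T). So the triangle lies in $P$, and (8) gives
$$d(c,b)\le|xb|-(1-2\theta)|xc|.$$
By induction on distance, splitting shortest paths at their bends, the cone graph has stretch at most $1/(1-2\theta)$.

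Let $S'$ contain every site that is a vertex, and a lowest visible site other than the apex in each cone at each vertex. We claim that for every site $a$ and vertex $u$, some $a'\in S'$ visible from $a$ satisfies
$$|aa'|+d(a',u)\le d(a,u)/(1-3\theta). \tag{9}$$
If $a$ is a vertex, take $a'=a$. Otherwise choose a vertex $x$ minimizing
$$g(x)=d(a,x)+(1-3\theta)\,d(x,u).$$
Then $a$ sees $x$, because a bend on a shortest path from $a$ to $x$ would have a smaller value of $g$. Let $a'$ be the site chosen in a cone at $x$ containing $a$.

Suppose the triangle $xaa'$ contains a vertex $y\ne x$, and choose one minimizing the angle $xay$. Apply (T) to the triangle cut off at $x$ by the line $ay$. It shows that $y$ sees both $x$ and $a$. Then (8) gives $g(y)<g(x)$, a contradiction. So $a$ sees $a'$ by (T), and (8) gives
$$|aa'|+(1-3\theta)\,d(a',u)\le g(x)\le g(u)=d(a,u).$$
This proves (9).

Keep the edges of the cone graph that join two sites. For each edge $au$ joining a site to a non-site, add the link $aa'$ from (9).

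Consider a shortest path in the cone graph between two sites. If it visits only sites, it has been kept. Otherwise let $au$ be the edge entering its first non-site, and let $u'b$ be the edge leaving its last. Replace the portion from $a$ to $b$ by the link $aa'$, a spanner path from $a'$ to $b'$, and the link $b'b$. By (9), the stretch is at most $s(1-3\theta)^{-2}$, which is at most $(1+\varepsilon)s$ for small $\theta$. ∎

### 5.3 The lower bound

This argument works for every real $t\ge1$, with $h=\lfloor t\rfloor$. Bhore and Milenković [6, Theorem 1.4] prove the following for fixed $h$ and $N\ge2$. If every two vertices of a graph on $\{1,\dots,N\}$ are joined by a path of at most $h$ edges, then the sum of $|i-j|$ over its edges $ij$ is $\Omega(N^{1+2/h})$.

Connectivity requires $n-1$ links, which settles the case of bounded $m$. Otherwise take $N=\min\{n,\lfloor m/c\rfloor\}\ge2$ for a sufficiently large constant $c$.

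Use the comb polygon of [1]. It has $N$ thin teeth of length 1, attached to a corridor of total length $\eta$. The corridor zigzags $\Theta(m/N)$ times between consecutive teeth, so every path from tooth $i$ to tooth $j$ has $\Omega(|i-j|\,m/N)$ segments. Place the sites within $\eta$ of the tips, with at least one in each tooth.

Sites in different teeth are at distance $2\pm O(\eta)$. Since $t<h+1$, for small $\eta$ a path of stretch at most $t$ between them uses at most $h$ links that join different teeth. So the links define a graph on the teeth to which the cited theorem applies. The complexity is $\Omega((m/N)N^{1+2/h})=\Omega(mN^{2/h})$. This completes the proof of Theorem 1. ∎

## 6. Integer stretch with relaxed links

We use Matoušek's separator theorem [14]. An intersection graph of $k$ curves in the plane with $e$ edges has a set of $O(\sqrt e\log(e+1))$ vertices whose removal leaves components of size at most $\max\{1,2k/3\}$.

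**Lemma 12.** Let $\mathcal F$ be a family of at most $n^2$ paths in a plane graph. Suppose "leads" is a relation on $\mathcal F$ such that every path leads itself, and of any two intersecting paths, at least one leads the other. Then $\mathcal F$ can be partitioned into groups such that:

- each group has a member, its *leader*, that leads the whole group;
- the groups form at most $L=O(\log^5n)$ rounds, and paths in different groups of one round are vertex-disjoint.

*Proof.* Put $\ell=1+\log_{3/2}n^2$ and fix a small constant $c>0$. Call a subfamily of $k$ paths *good* if some member leads at least $ck/\ell^4$ of its members. Singletons are good.

If a subfamily is not good, its intersection graph has fewer than $ck^2/\ell^4$ edges. For small $c$ it thus has a separator of size at most $k/(2\ell)$. Set the separator aside and recurse on the components, stopping at good subfamilies.

The recursion has depth at most $\ell$, so at most half of the paths are set aside. The resulting good subfamilies are mutually vertex-disjoint. Taking one group from each gives a round containing at least a $c/(2\ell^4)$ fraction of the paths. Repeat on all paths not yet in a group. After $O(\ell^5)$ rounds none remains. ∎

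*Proof of Theorem 3.* For $h=1$ use the complete graph, and for $h=2$ use Theorem 2. Let $h\ge3$ and put $\tau=\lceil Lmn^{2/h-1}\rceil$. To *connect* two sites, add a shortest path between them among those with at most $4\tau+2$ segments, if one exists.

First consider the paths $\pi(p,q)$ with at most $2\tau$ marks. The *depth* of a vertex on such a path is its distance to the nearer end. One path leads another if they share a vertex whose depth on the first is at most its depth on the second. Apply Lemma 12, and connect every endpoint in a group to both endpoints of the leader.

For each path $\pi(p,q)$ there are then a vertex $u$ shared with its leader and an endpoint $z$ of the leader with $d(z,u)\le d(p,q)/2$. The routes from $p$ and from $q$ through $u$ to $z$ have at most $4\tau+2$ segments each. So the links through $z$ have total length at most $d(p,q)+2d(z,u)\le2d(p,q)$.

Next consider the paths with more than $2\tau$ marks. From each end, take the initial piece up to the $\tau$-th mark. The two pieces of a path are disjoint. Define depth on a piece as the distance from its starting site, define "leads" as before, and apply Lemma 12 to all the pieces. Put the starting site of every leader in $S'$, and connect it to all starting sites in its group. Every piece has $\tau$ marks, so a round has at most $m/\tau$ groups. Hence
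$$|S'|\le Lm/\tau\le n^{(h-2)/h}.$$

For such a pair $p,q$, we obtain $p',q'\in S'$ and vertices $u,u'$, in this order on $\pi(p,q)$, with $d(p',u)\le d(p,u)$ and $d(q',u')\le d(q,u')$. Thus $d(p',q')\le d(p,q)$. The links $pp'$ and $qq'$ have total length at most $2d(p,u)+2d(q,u')\le2d(p,q)$. Adding a relaxed $(h-2)$-spanner of $S'$ therefore gives stretch at most $h$.

We added $O(Ln)$ links of complexity $O(\tau)$, for a total of $O(Ln+L^2mn^{2/h})$. By induction, the spanner of $S'$ satisfies the claimed bound as well. The lower bound is that of §5.3. ∎
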